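# Ill-founded Behaviours of the Reflection Ordering and the Mitchell Ordering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jech's ordering of stationary sets and Mitchell's ordering of normal measures are well-founded in ZF + DC. We prove that both can be ill-founded when Dependent Choice is replaced by choice for families of a fixed size, even a size far above the cardinal $\kappa$ that carries the orderings. Let $\kappa$ be supercompact and $\lambda>\kappa$ strongly compact. We construct a model of $\mathrm{ZF}+\mathrm{AC}_{<\lambda}$ in which an ill-founded poset is realized by the reflection ordering on a stationary subset of $\kappa$ and is embedded in the Mitchell ordering on $\kappa$. The poset can be chosen so that every partial order embeds in it after forcing. The proof rests on a general transfer theorem for forcing extensions with a bounded chain condition.

## 1. Introduction

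Let $\kappa$ be regular and uncountable. For $S\subseteq\kappa$ put
$$\mathrm{Tr}(S)=\{\alpha<\kappa;\ \mathrm{cf}\,\alpha>\omega\text{ and }S\cap\alpha\text{ is stationary in }\alpha\}.$$
The *reflection ordering* of stationary sets is given by $S<T$ iff $T\setminus \mathrm{Tr}(S)$ is nonstationary. Let $E\subseteq\kappa$ be stationary. Following Witzany [W95], we say that this ordering *realizes* a poset $R$ *on* $E$ if there is a maximal antichain $\langle Y_p;\,p\in R\rangle$ of stationary subsets of $E$ such that
$$S<T\iff p<_R q\qquad\text{for all stationary } S\subseteq Y_p,\ T\subseteq Y_q .$$
For normal measures $U,W$ on $\kappa$, the *Mitchell ordering* is given by $U\vartriangleleft W$ iff there is a sequence of normal measures $u_\alpha$ on $\alpha$, defined for $W$-almost all $\alpha$, with
$$A\in U\iff\{\alpha;\ A\cap\alpha\in u_\alpha\}\in W .$$

Both orderings are well-founded in ZFC ([J84], [Mi74]), and the study of their possible behaviours has asked which well-founded posets occur. In [W95] every well-founded poset of size at most $\kappa^+$ is realized on the regular cardinals below $\kappa$. Posets of that size are embedded in the Mitchell ordering in [W96], and Ben-Neria [B15] obtains any well-founded poset as the entire Mitchell ordering of a sufficiently large cardinal.

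Our subject is the restriction to well-founded posets. The usual proofs of well-foundedness need only Dependent Choice (DC). In the main choiceless settings studied so far, the orderings are more constrained than in ZFC. Steel showed that the reflection ordering well-orders the atoms of the club filter on a strong partition cardinal (see [Go21]). Goldberg proved that the Ketonen ordering, which extends $\vartriangleleft$, is almost linear on sufficiently complete measures if there is a Reinhardt cardinal [Go21], and linear below $\Theta$ under $\mathrm{AD}^+$ [Go25].

Let $\mathrm{AC}_{<\lambda}$ assert that every sequence of fewer than $\lambda$ nonempty sets has a choice function. For $\lambda>\kappa$ it gives the normality of the club filter on $\kappa$, Fodor's lemma, and Łoś's theorem for ultrafilters on $\kappa$. It does not give well-foundedness.

**Theorem 1.** *Let $\kappa$ be supercompact, $\lambda>\kappa$ strongly compact, and $R$ a well-founded poset of height at least $\lambda$. In a generic extension there is an inner model $N$ of $\mathrm{ZF}+\mathrm{AC}_{<\lambda}$ in which $\kappa$ is measurable, $V_\kappa$ is well-orderable, and $R$ has an ill-founded elementary extension $R^*$ such that*

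*(a) the reflection ordering realizes $R^*$ on a stationary set of inaccessible cardinals below $\kappa$;*

*(b) $R^*$ is isomorphic to a set of normal measures on $\kappa$ under the Mitchell ordering.*

*For a suitable $R$, every poset of $N$ embeds in $R^*$ in a generic extension of $N$.*

Here "ill-founded" is meant in $N$: some nonempty subset lying in $N$ has no minimal element. The choice $R=\lambda$ gives a linear ill-founded $R^*$.

**Corollary.** *If a supercompact cardinal with a strongly compact cardinal above it is consistent, then ZF together with choice for families of size $\kappa$ proves neither Jech's nor Mitchell's well-foundedness theorem at a measurable $\kappa$.*

Section 2 produces the required ZFC model. The filter construction of [JW94] and [W95] is adapted there to posets of arbitrary size. The main step comes in section 3, and it does not refer to either ordering.

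**Theorem 2.** *Let $\lambda$ be strongly compact, let $\kappa,\rho<\lambda$ be infinite regular cardinals, and let $\mathbb B$ be a complete Boolean algebra with the $\rho$-chain condition. Let $\dot{\mathfrak A}$ be a $\mathbb B$-name for a structure $(\mathcal P(\kappa),\in,\dots)$ in a countable relational language. There is a generic extension $V[G]$ with a symmetric submodel $N$ such that*

*(a) $N\models\mathrm{ZF}+\mathrm{AC}_{<\lambda}$;*

*(b) $N$ contains a $V$-generic $g\subseteq\mathbb B$ and a structure $\mathfrak A^*=(\mathcal P(\kappa)^N,\in,\dots)$ with $\dot{\mathfrak A}^g\prec\mathfrak A^*$;*

*(c) for every sequence $\langle\dot x_\xi;\,\xi<\lambda\rangle\in V$ of $\mathbb B$-names for subsets of $\kappa$, $V[G]$ contains a family $\langle x_t;\,t\in\mathbb Q\rangle$ of elements of $\mathfrak A^*$, indexed by the rationals, with the following property. If $\varphi(\dot x_{\xi_1},\dots,\dot x_{\xi_n})$ is forced to hold in $\dot{\mathfrak A}$ whenever $\xi_1<\dots<\xi_n$, then $\varphi(x_{t_1},\dots,x_{t_n})$ holds in $\mathfrak A^*$ whenever $t_1<\dots<t_n$.*

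Symmetric extensions built from the automorphisms of a homogeneous structure go back to Plotkin [Pl69]. The device of obtaining choice functions by moving many supports into a single one comes from Jensen's proof that choice for families of a fixed size does not imply DC (see [J73, Chapter 8]). Ultrapowers in ZF are studied in [Sp88].

## 2. The forcing construction

We work in ZFC after Laver's preparation [La78] of a supercompact cardinal $\kappa$. This is a forcing of size $\kappa$. The first property below is Laver's theorem, and the second is the lifting through the preparation carried out in its proof.

**(L1)** $\kappa$ stays supercompact after any $\kappa$-directed closed forcing.

**(L2)** Let $\mathbb P$ be $\kappa$-directed closed and $\theta\ge\kappa$ a cardinal. There is a $\mathbb P$-name $\dot{\mathbb T}$ for a forcing that adds no subsets of $\kappa$, such that $\mathbb P*\dot{\mathbb T}$ adds an elementary embedding $j:V\to M$ with critical point $\kappa$ and $j(\kappa)>\theta$. The class $M$ is transitive and closed under the $\theta$-sequences of this extension.

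**Proposition 2.1.** *For every well-founded poset $R$ there is a $\kappa$-directed closed forcing with the $(2^\kappa)^+$-chain condition after which the reflection ordering realizes $R$ on a set of inaccessible cardinals below $\kappa$, and $R$ embeds in the Mitchell ordering on $\kappa$.*

Fix a nonempty $R$. We add generic sets $E$ and $X_p$ ($p\in R$), and then destroy the stationarity of certain subsets of $E$. The club-shooting steps are indexed by the data they depend on.

By a recursion of length $\kappa^+$ we define *indices* and posets $\mathbb P(J)$. An index is a triple $i=(d(i),\dot T_i,\xi)$, where

- $d(i)$ is a small set of indices introduced earlier,
- $\dot T_i$ is a nice $\mathbb P(d(i))$-name for a subset of $\kappa$,
- $\xi<\kappa^+$ is an ordinal, the *tag* of $i$.

A set $J$ of indices is *closed* if $d(i)\subseteq J$ for all $i\in J$. It is *small* if it is closed and $|J|\le\kappa$. Let $\mathcal J$ be the set of all indices, taken to be disjoint from $R\cup\{*\}$.

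Let $J$ be closed. A condition $a\in\mathbb P(J)$ consists of a *height* $\gamma(a)<\kappa$ and subsets $a_u\subseteq\gamma(a)+1$ for $u\in\mathrm{dom}\,a$, where
$$*\in\mathrm{dom}\,a\subseteq R\cup\{*\}\cup J,\qquad|\mathrm{dom}\,a|<\kappa .$$
Write $a{\restriction}d$ for the restriction of $a$ to $R\cup\{*\}\cup d$. For each index $i\in\mathrm{dom}\,a$ we require that $a_i$ be closed, that $\gamma(a)\in a_i$, and that $a{\restriction}d(i)$ be a condition of $\mathbb P(d(i))$ forcing
$$a_i\cap\dot T_i\cap\dot E=\emptyset .$$
Here $\dot E$ names the union of the sets $a_*$ in the generic filter. Put $b\le a$ if $\gamma(b)\geq\gamma(a)$, $\mathrm{dom}\,b\supseteq\mathrm{dom}\,a$, and $b_u\cap(\gamma(a)+1)=a_u$ for all $u\in\mathrm{dom}\,a$. The generic unions at the coordinates $p\in R$ and $i\in J$ are called $X_p$ and $C_i$.

**Lemma 2.2.** *Let $J\subseteq J'$ be closed.*

*(a) If $a\in\mathbb P(J')$, $b\in\mathbb P(J)$ and $b\le a{\restriction}J$, then $a$ and $b$ are compatible.*

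*(b) $\mathbb P(J)$ is $\kappa$-directed closed and has the $\kappa^+$-chain condition.*

*(c) Each $C_i$ is a club disjoint from $T_i\cap E$, and the $X_p$ are distinct.*

*Proof.* In each case, the object described is a condition by induction on the indices.

(a) Take the coordinates of $b$, together with the coordinates of $a$ in $J'\setminus J$. Give the result height $\gamma=\gamma(b)+1$, and insert $\gamma$ at every index coordinate and at no other. This is allowed because $\gamma$ is forced out of $\dot E$.

(b) Given a directed set of size less than $\kappa$, take the coordinatewise union, and let $\gamma$ be the supremum of the heights. If $\gamma$ is not attained, insert it at the index coordinates only. This gives a lower bound. Two conditions of the same height that agree on their common domain have their union as a common extension, so the $\Delta$-system lemma gives the chain condition.

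(c) The step used in (a) raises the height arbitrarily, and it can introduce a new index $i$ with $a_i=\{\gamma\}$. The new ordinals can be put into the sets $X_p$ at will. ∎

So $\mathbb P(J)$ is a complete subforcing of $\mathbb P(J')$. A statement about the smaller extension that is forced by $a$ is already forced by $a{\restriction}J$. If $h\subseteq\mathbb P(J)$ is generic, each subset of $\kappa$ in $V[h]$ lies in $V[h{\restriction}d]$ for some small $d\subseteq J$.

A *copying map* on a small set $d$ is an injection $e:d\to\mathcal J$ that changes only tags, hereditarily. Precisely, $d(e(i))=e[d(i)]$, and $\dot T_{e(i)}$ is obtained from $\dot T_i$ by renaming the index coordinates according to $e$. It induces an isomorphism $e:\mathbb P(d)\to\mathbb P(e[d])$. Inverses and compositions of copying maps are copying maps. By assigning distinct unused tags we get:

$$\text{if } d\subseteq d' \text{ and } Z\supseteq e[d] \text{ are small, then } e \text{ extends to a copying map } e' \text{ on } d' \text{ with } e'[d'\setminus d]\cap Z=\emptyset. \tag{2.1}$$

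### The null ideals

By recursion on $q\in R$ we define closed sets $\mathcal J_q\subseteq\mathcal J$. They will be *invariant*: a copy of a small subset of $\mathcal J_q$ is again a subset of $\mathcal J_q$. For $D\subseteq R$ put $\mathcal J_D=\bigcap_{r\in D}\mathcal J_r$, with $\mathcal J_\emptyset=\mathcal J$. Write $\mathcal J_{<q}$ when $D=\{r;\,r<_Rq\}$.

Apply (L2) to $\mathbb P(\mathcal J_{<q})$ with $\theta=|\mathbb P(\mathcal J)|$. Fix the resulting forcing $\mathbb S_q=\mathbb P(\mathcal J_{<q})*\dot{\mathbb T}$ and a name for the embedding $j:V\to M$.

Let $g*t$ be $\mathbb S_q$-generic, let $d\subseteq\mathcal J_{<q}$ be small, and let $e\in V$ be a copying map on $d$. Then $g_e=e^{-1}(g{\restriction}e[d])$ is $\mathbb P(d)$-generic. From the sets $E,X_p,C_i$ given by $g_e$, form an object $m_e$ of height $\kappa$ and domain $j[R\cup\{*\}\cup d]$. Its coordinates are

- $E\cup\{\kappa\}$ at $j(*)$ and $X_q\cup\{\kappa\}$ at $j(q)$;
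- $X_p$ at $j(p)$, for $p\neq q$;
- $C_i\cup\{\kappa\}$ at $j(i)$, for $i\in d$.

By closure, $m_e\in M$. If $m_e$ is a condition of $j(\mathbb P(d))$, it extends $j(a)$ for all $a\in g_e$. Hence for every name $\dot T$ for a subset of $\kappa$,
$$m_e\Vdash j(\dot T)\cap\kappa=\dot T^{g_e}. \tag{2.2}$$

**Definition.** A small $d\subseteq\mathcal J_{<q}$ is *$q$-safe* if, for every copying map $e$ on $d$, $\mathbb S_q$ forces that $m_e$ is a condition. Let $\mathcal J_q$ be the union of the $q$-safe sets.

Let $d$ be $q$-safe. A condition $a\in\mathbb P(d)$ *annuls* $\dot T$ if, for every copying map $e$ on $d$,
$$\Vdash_{\mathbb S_q}\ \text{“if } a\in g_e \text{ then } m_e\Vdash\kappa\notin j(\dot T)\text{”}.$$
For generic $h\subseteq\mathbb P(d)$, the set $\dot T^h$ is *$q$-null* if some $a\in h$ annuls $\dot T$. This does not depend on the name, since $m_e\le j(a)$ for $a\in g_e$.

By (2.1), small subsets of safe sets are safe. Being a condition is checked one index at a time, so every small subset of $\mathcal J_q$ is $q$-safe. Composing copying maps shows that safety and nullity are preserved by copying. In particular $\mathcal J_q$ is invariant.

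**Lemma 2.3.** *Let $d\subseteq d'$ be $q$-safe and $h\subseteq\mathbb P(d')$ generic. A set in $V[h{\restriction}d]$ is $q$-null with respect to $d$ iff it is $q$-null with respect to $d'$.*

*Proof.* If $e'$ is a copying map on $d'$, then $m_{e'}{\restriction}j(d)=m_{e'\restriction d}$. This gives the forward direction.

Conversely, let $a'\in\mathbb P(d')$ annul a $\mathbb P(d)$-name $\dot T$. We show that $a=a'{\restriction}d$ does so too. If not, there are a copying map $e$ on $d$ and $(u,\dot t)\in\mathbb S_q$ with $u\le e(a)$, such that $(u,\dot t)$ forces
$$m_e\nVdash\kappa\notin j(\dot T).$$
Let $Z\subseteq\mathcal J_{<q}$ be a small set containing $e[d]$ and the indices in $\mathrm{dom}\,u$, and take $e'$ as in (2.1). Then $e'(a'){\restriction}Z=e(a)$, so $e'(a')$ is compatible with $u$ by 2.2(a). Take a generic containing both $e'(a')$ and $(u,\dot t)$. There $m_{e'}$ forces $\kappa\notin j(\dot T)$. So does its restriction $m_e$, a contradiction. ∎

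Thus $q$-nullity is well defined in $V[h]$ for every closed $J\subseteq\mathcal J_q$ and generic $h\subseteq\mathbb P(J)$. The $q$-null sets form a proper ideal. By (2.2) this ideal contains the nonstationary sets. It also contains the set of ordinals that are not inaccessible. Put $Y_p=E\cap X_p$. By the definition of $m_e$,
$$\kappa\setminus Y_q \text{ is } q\text{-null, and } Y_p\text{ is } q\text{-null for } p\ne q. \tag{2.3}$$

### Stationary sets and their traces

**Lemma 2.4.** *Let $D\subseteq R$ be downward closed and $h\subseteq\mathbb P(\mathcal J_D)$ generic. In $V[h]$, a set $T\subseteq E$ is nonstationary iff it is $r$-null for every $r\in D$.*

*Proof.* Only the direction from right to left remains. Choose a small $d\subseteq\mathcal J_D$ with $T\in V[h{\restriction}d]$. By mixing with the empty set, choose a nice $\mathbb P(d)$-name $\dot T$ for $T$ that is forced to be $r$-null for all $r\in D$. Let $i$ be an index $(d,\dot T,\xi)$.

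We show by induction on $r\in D$ that $d\cup\{i\}$ is $r$-safe. By the induction hypothesis it is contained in $\mathcal J_{<r}$. Let $e$ be a copying map on it, and work in an extension by $\mathbb S_r$. Some condition in $g_{e\restriction d}$ annuls $\dot T$, so $m_{e\restriction d}$ forces $\kappa\notin j(\dot T)$. By (2.2) it also forces that $C_i$ is disjoint from $j(\dot T)\cap j(\dot E)$. Hence $m_e$ is a condition.

It follows that $i\in\mathcal J_D$, and the club $C_i$ added by $h$ misses $T$. ∎

**Lemma 2.5.** *If $h\subseteq\mathbb P(\mathcal J_R)$ is generic, then $\langle Y_p;\,p\in R\rangle$ realizes $R$ on $E$ in $V[h]$.*

*Proof.* By 2.4 and (2.3), a subset of $Y_p$ is stationary iff it is not $p$-null. So the $Y_p$ are stationary and have nonstationary pairwise intersections. A stationary $T\subseteq E$ fails to be $p$-null for some $p$, and then $T\cap Y_p$ is stationary. Hence the antichain is maximal.

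Let $p<_Rq$ and let $S\subseteq Y_p$ be stationary. Choose a small $d$, a $\mathbb P(d)$-name $\dot S$ for $S$, and $a\in h{\restriction}d$ forcing that $\dot S$ is not $p$-null. Suppose that $g*t$ is $\mathbb S_q$-generic and $a\in g_e$. Since $\mathcal J_{<q}\subseteq\mathcal J_p$, invariance and 2.3 show that $\dot S^{g_e}$ is not $p$-null in $V[g]$. It is therefore stationary there.

Now $V[g]$, $M$, and the extensions of $M$ by $j(\mathbb P(d))$ all have the same subsets of $\kappa$. By (2.2), $m_e$ forces $\kappa\in\mathrm{Tr}(j(\dot S))$. So $a$ witnesses that $\kappa\setminus\mathrm{Tr}(S)$ is $q$-null, and $S<Y_q$.

Let $p\not<_Rq$. For every $\mathbb S_q$-generic $g*t$, the set $Y_p$ of $V[g]$ is $r$-null for all $r<_Rq$. By 2.4 it is nonstationary in $V[g]$. Thus every $m_e$ forces $\kappa\notin\mathrm{Tr}(j(\dot Y_p))$. It follows that $Y_q\cap\mathrm{Tr}(Y_p)$ is nonstationary in $V[h]$. ∎

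After removing a nonstationary set, we may assume that $E$ consists of inaccessible cardinals.

### Normal measures

As in [W96], we make measures depend on mutually generic sets. We use Solovay's theorem [SRK78]: *if $\kappa$ is $2^\kappa$-supercompact, then every subset of $\mathcal P(\kappa)$ belongs to the ultrapower by some normal measure on $\kappa$.*

*Proof of 2.1.* Force with $\mathbb P(\mathcal J_R)\times\mathrm{Add}(\kappa^+,R)$. This product is $\kappa$-directed closed, and it has the $(2^\kappa)^+$-chain condition by the $\Delta$-system lemma. It adds $h$ and Cohen sets $H_p\subseteq\kappa^+$ for $p\in R$. By Easton's lemma the second factor adds no $\kappa$-sequences to $V[h]$, so the conclusion of 2.5 persists.

Let $V^q=V[h][\langle H_r;\,r\le_Rq\rangle]$. By (L1), $\kappa$ is supercompact in $V^q$. Choosing names by recursion in $V[h]$, we obtain normal measures $U_q$ such that

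- $\langle U_r;\,r\le_Rq\rangle\in V^q$;
- the ultrapower by $U_q$ contains $H_q$ and every $U_r$ with $r<_Rq$.

Solovay's theorem applies at step $q$, because one subset of $\mathcal P(\kappa)$ codes both $\{(X_r,A);\,r<_Rq,\ A\in U_r\}$ and the set of well-orderings of subsets of $\kappa$ whose types lie in $H_q$. Each $U_q$ remains a normal measure in the full extension, and $r<_Rq$ implies $U_r\vartriangleleft U_q$.

Suppose that $U_p\vartriangleleft U_q$ or $U_p=U_q$. All functions from $\kappa$ to $V_\kappa$ lie in $V[h]$, so $U_p\in V^q$. The code of $H_p$ is represented modulo $U_p$ by such a function, so $H_p\in V^q$. By mutual genericity $p\le_Rq$. As $\vartriangleleft$ is irreflexive, $p\mapsto U_p$ is an embedding. ∎

## 3. The symmetric extension

Fix $\lambda,\kappa,\rho,\mathbb B,\dot{\mathfrak A}$ as in Theorem 2. We replace $\mathbb B$ by its interpretation in an ill-founded structure with many automorphisms.

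### A homogeneous structure

Let $H=V_\theta$, where $\mathbb B,\lambda\in H$ and $\mathrm{cf}\,\theta\ge\lambda$. Regard $H$ as a structure with a symbol for every finitary relation and function on it. Embeddings between elementary extensions of $H$ are then automatically elementary.

For $a\in A\succ H$, the *type* of $a$ is the ultrafilter $\{X\subseteq H;\ a\in X^A\}$. The type of $b$ *over* $a$ is the type of the pair $(a,b)$. Put
$$\langle a\rangle=\{f^A(a);\ f:H\to H\}\prec A .$$

**Definition.** An elementary extension $A$ of $H$ is *good* if

1. the type of each element is $\lambda$-complete;
2. for every sequence $\langle a_\xi;\,\xi<\nu\rangle$ in $A$ with $\nu<\lambda$, some $c\in A$ is, in $A$, a function on $\nu$ with $c(\xi)=a_\xi$ for all $\xi<\nu$.

We say that $c$ *codes* the sequence. By (1), an ordinal $\nu<\lambda$ has no new elements in $A$. If $A$ is good, so is each $\langle a\rangle\subseteq A$. So is the ultrapower $A^D$ by a $\lambda$-complete ultrafilter $D$: its types are $D$-limits of types of $A$, and codes can be chosen pointwise.

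The next lemma is the $\lambda$-complete form of Frayne's theorem (see [CK90]).

**Lemma 3.1.** *Let $A\prec B$ be good, $\chi\ge|B|+2^{|H|}$, and $D$ a fine $\lambda$-complete ultrafilter on $\mathcal P_\lambda(\chi)$. Then the diagonal embedding $A\to A^D$ extends to an embedding of $B$.*

*Proof.* Index by $\chi$ the true statements $Z(b_1,\dots,b_n)$ of $B$, where $Z$ is a relation symbol. Given $\sigma\in\mathcal P_\lambda(\chi)$, list the parameters of the statements in $\sigma$ as $\langle b^\xi;\,\xi<\nu\rangle$, with those from $A$ in the first $\nu_0$ places. Let $c\in B$ code the list, and let $a\in A$ code its first $\nu_0$ entries.

Let $X\subseteq H$ be the set of $\nu$-sequences that satisfy all the statements in $\sigma$. The type of $c$ is $\lambda$-complete, so $c\in X^B$. Also $c{\restriction}\nu_0=a$. By elementarity there is $x\in X^A$ with $x{\restriction}\nu_0=a$.

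Put $b_\sigma=x(\xi)$ if $b=b^\xi$, put $b_\sigma=b$ if $b\in A$, and define $b_\sigma\in A$ arbitrarily otherwise. By fineness, $b\mapsto[\sigma\mapsto b_\sigma]_D$ is the required embedding. ∎

Let $I_0=H$ and $I_{n+1}=I_n^{D_n}$, where $D_n$ is a fine $\lambda$-complete ultrafilter on $\mathcal P_\lambda(|I_n|+2^{|H|})$. Let $I$ be the union of this elementary chain. Every $I_n$ is good, so all types realized in $I$ are $\lambda$-complete.

**Lemma 3.2.**

*(a) Two elements of $I$ with the same type are conjugate under an automorphism of $I$.*

*(b) Let $a\in I$ and $\nu<\lambda$. For $\xi<\nu$ let $c_\xi$ be an element of some good extension of $\langle a\rangle$. Then there is $c\in I$ such that $\langle c\rangle$ contains $a$ and realizes the type of each $c_\xi$ over $a$.*

*(c) The rationals embed in $(\lambda,<)^I$.*

*Proof.* (a) Let $A\prec I_n$ be good and let $e:A\to I_n$ be an embedding. By 3.1, $I_n$ embeds in $A^{D_n}$ over $A$. The map $e$ induces an embedding $A^{D_n}\to I_n^{D_n}=I_{n+1}$. Their composition extends $e$ to $I_n$. Its range is good, so the same argument extends its inverse to $I_{n+1}$. Start from the isomorphism $\langle a\rangle\to\langle b\rangle$ sending $a$ to $b$, and alternate these steps. The union is an automorphism.

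(b) Let $a\in I_n$. The structure generated by $a$ and $c_\xi$ is good and has size at most $2^{|H|}$. By 3.1 it embeds over $\langle a\rangle$ in $\langle a\rangle^{D_n}\subseteq I_{n+1}$. Let $c\in I_{n+1}$ code $a$ together with the images of the $c_\xi$.

(c) Let $W$ be a normal measure on $\lambda$. The product measure $W^n$ concentrates on increasing tuples, and deleting any coordinate projects $W^{n+1}$ to $W^n$. By (b), a tuple of type $W^n$ in $I$ extends to one of type $W^{n+1}$, with the new entry in any prescribed position. Repeat this along an enumeration of $\mathbb Q$. ∎

### Projections

Consider the Boolean algebra $\mathbb B^I$, and put $\mathbb B_a=\mathbb B^I\cap\langle a\rangle$ for $a\in I$. A sequence in $\mathbb B_a$ of length less than $\lambda$ is coded in $\langle a\rangle$. By elementarity it has a supremum in $\mathbb B_a$, and this is also its supremum in $\mathbb B^I$. For the same reason $\mathbb B_a$ has the $\rho$-chain condition.

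Hence $\mathbb B_a$ is complete, each of its suprema is the supremum of fewer than $\rho$ of the given terms, and its suprema and infima are preserved in $\mathbb B^I$. In particular, for every $p\in\mathbb B^I$ there is a least element $p^a\in\mathbb B_a$ above $p$.

The following lemma shows that $p^a$ is covered by conjugates of $p$ that are all coded by one element.

**Lemma 3.3.** *Let $a,b\in I$ and $p=f^I(b)$, where $f:H\to\mathbb B$. Some $c\in I$ codes a sequence $\langle b_\xi;\,\xi<\rho\rangle$ such that every $b_\xi$ has the type of $b$ over $a$, and*
$$p^a=\sup_{\xi<\rho}f^I(b_\xi).$$
*These properties depend only on the type of $c$ over $a$.*

*Proof.* By 3.1, the structure generated by $a$ and $b$ embeds over $\langle a\rangle$ in an ultrapower $\langle a\rangle^D$, where $D$ is $\lambda$-complete on a set $Y$. Let $y\mapsto b_y$ represent the image of $b$, and put $p_y=f^I(b_y)\in\mathbb B_a$.

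For $X\in D$, the element $\sup_{y\in X}p_y$ of $\mathbb B_a$ is above $p$ by Łoś's theorem, and hence above $p^a$. By the chain condition, $X^\rho$ therefore meets the set
$$Z=\{\bar y\in Y^\rho;\ \sup_{\xi<\rho}p_{y_\xi}\ge p^a\}.$$
So the sets $Z\cap X^\rho$, for $X\in D$, generate a proper $\lambda$-complete filter. Extend it to a $\lambda$-complete ultrafilter $F$ on $Y^\rho$, using strong compactness. Each coordinate projects $F$ to $D$.

In $\langle a\rangle^F$, let $c$ be represented by the function sending $\bar y$ to the code of $\langle b_{y_\xi};\,\xi<\rho\rangle$. Each $c(\xi)$ has the type of $b$ over $a$, so $f(c(\xi))\le p^a$. Since $Z\in F$, the supremum of the $f(c(\xi))$ is $p^a$.

As $p^a\in\langle a\rangle$, all of this is recorded in the type of $c$ over $a$. That type is realized in $I$ by 3.2(b). ∎

### The model $N$

The group $\mathrm{Aut}(I)$ acts on $\mathbb B^I$. The stabilizers $\mathrm{fix}(a)$, for $a\in I$, generate a normal filter of subgroups. Let $G\subseteq\mathbb B^I$ be $V$-generic, and let $N\subseteq V[G]$ be the associated symmetric model. It satisfies ZF [J73].

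We say that $a$ *supports* a name if $\mathrm{fix}(a)$ fixes that name. Every symmetric name has a support, because finitely many elements of $I$ are coded by one. An automorphism fixing $c$ fixes all of $\langle c\rangle$.

**Lemma 3.4.** *If $a$ supports $\dot x$ and $p\Vdash\varphi(\dot x)$, then $p^a\Vdash\varphi(\dot x)$.*

*Proof.* Apply 3.3 with $b=p$. By 3.2(a), $p^a$ is the supremum of conditions of the form $\pi(p)$ with $\pi\in\mathrm{fix}(a)$. Each of them forces $\varphi(\dot x)$. ∎

**Lemma 3.5.** $N\models\mathrm{AC}_{<\lambda}$.

*Proof.* Let $\nu<\lambda$, and let $p_0\in G$ force that a hereditarily symmetric name $\dot F$ is a $\nu$-sequence of nonempty sets. Choose a support $a$ of $\dot F$ with $p_0\in\langle a\rangle$.

Fix $\eta<\nu$. Consider the pairs $(p,\dot x)$ such that $p\le p_0$, $\dot x$ is hereditarily symmetric, and $p\Vdash\dot x\in\dot F(\eta)$. Their first components are dense below $p_0$, so the elements $p^a$ have supremum $p_0$. Select fewer than $\rho$ pairs for which this is still true.

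For each selected pair choose a support $b$ of $\dot x$ with $p\in\langle b\rangle$, and apply 3.3. Letting $\eta$ vary, we apply 3.3 fewer than $\lambda$ times. By 3.2(b), the resulting sequences $\langle b_\xi;\,\xi<\rho\rangle$ can all be taken inside one structure $\langle c\rangle$.

For each $b_\xi$ choose $\pi_\xi\in\mathrm{fix}(a)$ with $\pi_\xi(b)=b_\xi$. Then $c$ supports $\pi_\xi(\dot x)$, and
$$\pi_\xi(p)\Vdash\pi_\xi(\dot x)\in\dot F(\eta).$$
For each $\eta$, the conditions $\pi_\xi(p)$ obtained from its selected pairs have supremum $p_0$, so one of them is in $G$.

Enumerate all the names $\pi_\xi(\dot x)$ in $V$. They have the common support $c$, so the sequence of their values lies in $N$. Its range meets every $F(\eta)$. Taking the first term that lies in $F(\eta)$ gives a choice function. ∎

*Proof of Theorem 2.* Part (a) is 3.5.

For (b), let $\mathcal N\subseteq H$ be the set of functions $\tau:\kappa\to\mathbb B$, viewed as $\mathbb B$-names for subsets of $\kappa$. For $\tau\in\mathcal N^I$ put
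$$\tau^G=\{\alpha<\kappa;\ \tau(\alpha)\in G\}.$$
The canonical name of this set is supported by $\tau$, so $\tau^G\in N$.

Conversely, let $x\subseteq\kappa$ in $N$ have a name $\dot x$ supported by $a$. For $\alpha<\kappa$ let $\tau(\alpha)$ be the supremum of those $r\in\mathbb B_a$ that force $\alpha\in\dot x$. This $\kappa$-sequence is coded in $\langle a\rangle$, and $\tau^G=x$ by 3.4. Thus
$$\mathcal P(\kappa)^N=\{\tau^G;\ \tau\in\mathcal N^I\}. \tag{3.1}$$

For each formula $\varphi$, the map sending $\bar\tau$ to the Boolean value $\|\varphi(\bar\tau)\|$ of "$\dot{\mathfrak A}\models\varphi(\bar\tau)$" is an operation of $H$, and so has an interpretation in $I$. Define the relations of $\mathfrak A^*$ by requiring, for atomic $\varphi$,
$$\mathfrak A^*\models\varphi(\bar\tau^G)\iff\|\varphi(\bar\tau)\|^I\in G. \tag{3.2}$$

The values of $\tau=\tau'$ and $\tau\in\tau'$ are computed from the $\tau(\alpha)$ and $\tau'(\alpha)$ by Boolean operations indexed by $\kappa$. Since $\kappa$ has no new elements in $I$ and $G$ is generic, (3.2) gives the true equality and membership. The equality axioms have value $1$, so the other relations are well defined. Their canonical names are invariant under $\mathrm{Aut}(I)$. Hence $\mathfrak A^*\in N$.

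Now (3.2) holds for all formulas, by induction. For the quantifier step, the maximum principle provides an operation $f$ of $H$ with
$$\|\varphi(\sigma,\bar\tau)\|\le\|\varphi(f(\bar\tau),\bar\tau)\|=\|\exists v\,\varphi(v,\bar\tau)\|$$
for all $\sigma,\bar\tau$ in $\mathcal N$. The same is true in $I$, and (3.1) applies.

If $a\in H$ then $\mathbb B_a=\mathbb B$. So $g=G\cap\mathbb B$ is $V$-generic and lies in $N$. Taking $\bar\tau$ from $\mathcal N$ in (3.2) gives $\dot{\mathfrak A}^g\prec\mathfrak A^*$.

For (c), view the sequence of names as a function $s:\lambda\to\mathcal N$. Let $\langle a_t;\,t\in\mathbb Q\rangle$ be increasing in $\lambda^I$, by 3.2(c), and put $x_t=s^I(a_t)^G$. If $\|\varphi(s(\xi_1),\dots,s(\xi_n))\|=1$ for all increasing tuples from $\lambda$, the same holds for increasing tuples from $\lambda^I$. Apply (3.2). ∎

## 4. Ill-founded orderings

*Proof of Theorem 1.* Perform Laver's preparation. It has size $\kappa$, so $\lambda$ remains strongly compact. Call the resulting model $V$, and let $\mathbb B$ be the completion of the forcing of 2.1 for $R$.

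Identify $p\in R$ with $X_p$. Let $\dot{\mathfrak A}$ name the expansion of $(\mathcal P(\kappa),\in)$ by

- a pairing function on $\kappa$, and relations coding a bijection in $V$ between $\kappa$ and $V_\kappa$;
- the set $E$, the poset $R$, and the relation "$p$ has smaller rank than $q$" on $R$;
- the relation $\{(p,A);\ A\in U_p\}$.

Apply Theorem 2 with $\rho=(2^\kappa)^+$. Let $R^*$ be the poset interpreted in $\mathfrak A^*$. It is an elementary extension of $R$.

The structure $\dot{\mathfrak A}^g$ says that each bounded subset of $\kappa$ occurs in the fixed enumeration of $V_\kappa$. So does $\mathfrak A^*$. By induction on rank, $V_\kappa^N=V_\kappa$. Hence in $N$, as in $V[g]$, subsets of $\kappa$ code all functions from $\kappa$ to $V_\kappa$ and all $\kappa$-sequences of subsets of $\kappa$.

The following statements are therefore first-order in these structures, and have their intended meaning in both models:

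- $\kappa$ is regular and $E$ is a stationary set of inaccessible cardinals;
- the sets $E\cap X_p$ form a maximal antichain that realizes the poset on $E$;
- the $U_p$ are distinct normal measures, and $U_p\vartriangleleft U_q$ iff $p<q$.

They hold in $\dot{\mathfrak A}^g$ by section 2. This proves (a) and (b).

To see that $R^*$ is ill-founded, apply Theorem 2(c) to a sequence whose $\xi$th term is an element of $R$ of rank $\xi$. The rank comparison of $\mathfrak A^*$ has an infinite descending sequence in $V[G]$. In ZF a well-founded relation has an ordinal rank function, so this relation is ill-founded in $N$ as well. Let $Z\in N$ be the complement of its well-founded part.

If $x\in Z$, some $y\in Z$ has smaller rank than $x$ in the sense of $\mathfrak A^*$. By elementarity there is $x'<_{R^*}x$ whose rank is not smaller than that of $y$. Then $x'\in Z$. So $Z$ is a nonempty subset of $R^*$ with no minimal element.

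For the last assertion, let $P_0$ be the countable universal homogeneous poset, with universe $\omega$. Take $R=P_0\times\lambda$, ordered by
$$(p,\xi)<(q,\eta)\iff p<_{P_0}q\ \text{ and }\ \xi<\eta .$$
This poset is well-founded. Since $P_0$ has no minimal element, $(p,\xi)$ has rank $\xi$.

Apply Theorem 2(c) to names for the codes of the sequences $\langle X_{(p,\xi)};\,p\in P_0\rangle$, $\xi<\lambda$. Fix an injective order-preserving map $t:P_0\to\mathbb Q$. Sending $p$ to the $p$th component of $x_{t(p)}$ embeds $P_0$ in $R^*$, inside $V[G]$.

Consider in $N$ the tree of embeddings of the posets $P_0{\restriction}n$ in $R^*$. It has a branch in $V[G]$, so it has no rank function. Therefore it has, in $N$, a nonempty subtree without terminal nodes. Given a poset $P\in N$, force over $N$ to make $P$ and $R^*$ countable. The subtree then has a branch, and $P$ embeds in $P_0$. Hence $P$ embeds in $R^*$. ∎

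**Remark 1.** The generic extension in the last assertion is necessary. Jech's argument excludes an infinite descending *sequence* of stationary sets using only countable choice. So $R^*$ contains no such sequence in $N$, although it is ill-founded. In particular DC fails in $N$, and $\mathcal P(\kappa)$ is not well-orderable there.

**Remark 2.** In $N$, the ultrapower by any normal measure $U$ on $\kappa$ satisfies Łoś's theorem and is ill-founded. Indeed, if $b:V_\kappa\to\kappa$ is a bijection, then $A\mapsto[\alpha\mapsto b(A\cap\alpha)]_U$ injects $\mathcal P(\kappa)$ into the ordinals of the ultrapower.

**Remark 3.** We have not determined the consistency strength of Theorem 1. We also leave open whether $E$ can be the set of all regular cardinals below $\kappa$, and whether $R^*$ can be the entire Mitchell ordering.
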